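# A SHORT PROOF OF LOTT'S SPECTRAL CRITERION FOR HYPERBOLIC 3-MANIFOLDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a tame hyperbolic 3-manifold with positive injectivity radius and incompressible ends, Lott determined when the Laplacian on coexact 1-forms has a spectral gap. We give a short proof of his criterion. It uses only the coarse geometry of the ends, together with Stokes' theorem on geodesic triangles. The same argument recovers his results on $L^2$-harmonic 1-forms.

## 1. Introduction

Let $M$ be a complete oriented Riemannian manifold and let $\Lambda^1(M)$ be its space of square-integrable 1-forms. The Laplacian $\triangle$ preserves $\mathrm{Ker}(d)$ and its orthogonal complement, which we identify with $\Lambda^1(M)/\mathrm{Ker}(d)$. On the complement it equals $\delta d$. Hence zero is absent from the spectrum on $\Lambda^1(M)/\mathrm{Ker}(d)$ exactly when there is a constant $C$ such that

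$$\mathrm{dist}(\alpha,\mathrm{Ker}(d))\le C\,\|d\alpha\|\quad\text{whenever }\alpha\text{ and }d\alpha\text{ are square-integrable.}\tag{1.1}$$

For noncompact $M$, the validity of (1.1) depends on the geometry at infinity.

Following Lott [8], call a noncompact connected oriented hyperbolic 3-manifold *nice* if it is complete and topologically tame, with nonabelian fundamental group, positive injectivity radius and incompressible ends. Each end has a neighborhood $E=[0,\infty)\times S$, with $S$ a closed surface. It is either geometrically finite, a *flare*, or simply degenerate, a *tubular end* [2]. Canary showed that the Laplacian on functions detects the presence of tubular ends [3]. Mazzeo and Phillips treated forms on geometrically finite manifolds [9]. Lott found that 1-forms also detect the shape of the tubular ends, in the following way.

The ending lamination of a tubular end directs a ray $\gamma$ in the Teichmüller space of $S$. Put $H=\mathrm H^1(S;\mathbb R)$. For $v\in H$, let $\|v\|_t$ be the $L^2$-norm of the harmonic representative of $v$ on the Riemann surface $\gamma(t)$. Let $\Gamma'$ be the Hilbert space of measurable maps $h:[0,\infty)\to H$ with $\int_0^\infty\|h(t)\|_t^2\,dt<\infty$, and put $\Gamma=\{h\in\Gamma':\partial_th\in\Gamma'\}$. In Section 4 we prove the main theorem of [8], which is Proposition 4 there.

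**Proposition 1** (Lott). *For a nice hyperbolic 3-manifold $M$, the following are equivalent.*

1. *The spectrum of $\triangle$ on $\Lambda^1(M)/\mathrm{Ker}(d)$ does not contain zero.*
2. *Every end of $M$ is tubular, and for every end the image of $\partial_t:\Gamma\to\Gamma'$ is closed.*

The only proof that we know of is the original one. It starts from Minsky's quasi-isometric model of $M$ [10] and has four further steps.

1. The quasi-isometry is improved to a biLipschitz homeomorphism, using embedded surfaces and compactness in the geometric topology.
2. The problem is localized to the ends, using homotopy equivalences of Sobolev complexes on manifolds with boundary.
3. The $L^2$-cohomology of a tubular end is computed by Hodge theory on the cross-sections. This requires uniform estimates for the $t$-derivatives of their metrics and Green's operators.
4. Flares are handled by the results of [9].

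We also start from Minsky's theorem, which is what relates $\gamma$ to $M$, but we need none of these steps. The point is that a form of low energy obeys pointwise bounds, so it can be integrated along curves. Its integrals around short loops at depth $n$ in a tubular end define a class $f_n\in H$. Stokes' theorem shows that $f_{n+1}-f_n$ is controlled by $d\alpha$, and that $\alpha$ is exact up to an error controlled by $f_n$ and $d\alpha$. This is Lemma 3, and it yields both implications of Proposition 1. The remaining analytic tools are the interior elliptic estimate and the Poincaré inequality on a ball in $\mathbb H^3$.

In Section 5 we deduce Propositions 6 and 7 of [8]. Let $K$ be the compact manifold obtained by removing open product neighborhoods of the ends. Put $L_1=\mathrm{Im}(\mathrm H^1(K;\mathbb R)\to\mathrm H^1(\partial K;\mathbb R))$. If all ends are tubular, let $L_2\subset\mathrm H^1(\partial K;\mathbb R)$ be the direct sum, over the ends, of the spaces $V=\mathrm{Ker}(\partial_t:\Gamma\to\Gamma')\subset H$.

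**Proposition 2** (Lott). *If $M$ is nice then $\mathrm{Ker}(\triangle_1)$ is finite-dimensional.*

**Proposition 3.** *If $M$ is nice and all of its ends are tubular, there is an exact sequence*

$$0\to\mathrm{Im}\big(\mathrm H^1(K,\partial K;\mathbb R)\to\mathrm H^1(K;\mathbb R)\big)\to\mathrm{Ker}(\triangle_1)\to L_1\cap L_2\to0 .$$

*If the conditions of Proposition 1 hold then $L_2$ is Lagrangian.*

Lott obtained this sequence under the assumption of a spectral gap, which our argument does not need.

Several ingredients are borrowed. Patching local primitives by a partition of unity goes back to Weil [13], and it underlies the comparison of analytic and discrete $L^2$-cohomology; see Dodziuk [4] and Pansu [12]. Our normalization of the primitives is a version of the maximal-tree gauge of lattice gauge theory. Abdurrahman, Adve, Giri, Lowe and Zung [1] prove spectral gaps for closed manifolds with long periodic product regions by following homology classes from block to block, which is close in spirit to Section 3. Lin and Lipnowski [7] treat families arising from cyclic covers of mapping tori by Fourier analysis.

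The paper is arranged as follows. Section 2 extracts what we need from Minsky's theorem and discretizes $\partial_t$. Section 3 contains the estimates on periods. Section 4 proves Proposition 1, and Section 5 proves Propositions 2 and 3. The letter $C$ denotes constants which depend only on $M$ and on the choices made in Section 2.

## 2. Coarse Geometry of a Tubular End

Let $E=[0,\infty)\times S$ be a neighborhood of a tubular end. Put $G=\pi_1(S)$, so that $H=\mathrm{Hom}(G,\mathbb R)$. By incompressibility, the universal cover $\widetilde E$ is a $G$-invariant subset of $\mathbb H^3$. We identify forms on $E$ with $G$-invariant forms on $\widetilde E$. Distances and balls are those of $\mathbb H^3$.

We use the following result [10, Theorems 5.1 and 5.5]; see also [11, Theorem 1.4]. These sources put singular flat metrics on $S$. Hyperbolic metrics give an equivariantly quasi-isometric model [6, Proposition 4.2].

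**Minsky's theorem.** *The ray $\gamma$ projects to a precompact subset of moduli space. There are hyperbolic metrics $\rho_t$ on $S$ representing $\gamma(t)$, with $\rho_s\le e^{C|s-t|}\rho_t$, and a map $([0,\infty)\times S,\ dt^2+\rho_t)\to E$ which is properly homotopic to the identity and lifts to a $G$-equivariant quasi-isometry $F$ of the universal covers, with their path metrics.*

The norm $\|v\|_t$ is the least $L^2$-norm of a closed representative of $v$ on $(S,\rho_t)$. Hence $\|v\|_s\le e^{C|s-t|}\|v\|_t$.

**Lemma 1.** *There are points $o_n\in\widetilde E$ whose images exit the end, generating sets $\Sigma_n$ of $G$ which map bijectively to bases of $\mathrm H_1(S;\mathbb Z)$, and a constant $A>1$, such that the following hold for all $n\ge0$.*

1. *$d(o_n,o_{n+1})\le A$, and $d(o_n,ao_n)\le A-1$ for $a\in\Sigma_n$.*
2. *The balls $B(go_m,A)$, with $m\ge 0$ and $g\in G$, cover $\widetilde E$.*
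3. *For each $r$ there is an $L(r)$, independent of $n$, such that if $d(o_n,go_m)\le r$ then $|m-n|\le L(r)$ and $g$ has word length at most $L(r)$ in $\Sigma_n$.*
4. *$C^{-1}\|v\|_n\le\max_{a\in\Sigma_n}|v(a)|\le C\|v\|_n$ for all $v\in H$.*

*Proof.* Fix a basepoint $p\in S$ with lift $\widetilde p$, and put $o_n=F(n,\widetilde p)$. By precompactness, there are uniformly biLipschitz diffeomorphisms $(S,\rho_0)\to(S,\rho_n)$ fixing $p$. Let $\Sigma_n$ be the image of a fixed standard generating set. Then 4 holds, the surfaces $(S,\rho_n)$ have bounded diameter, and word length in $\Sigma_n$ is uniformly comparable to the $\rho_n$-length of the shortest representing loop at $p$. As $F$ is a quasi-isometry, 1 and 2 hold for large $A$.

For all but finitely many $n$, the ball $B(o_n,r+1)$ lies in $\widetilde E$. For such $n$, the hypothesis of 3 gives a path of bounded length in the model from $(n,\widetilde p)$ to $(m,g\widetilde p)$. Thus $|m-n|$ is bounded, and the projection of the path to $S$ is a loop of bounded $\rho_n$-length representing $g$. Each remaining $n$ involves only finitely many pairs $(m,g)$, since $G$ is discrete and the $o_m$ exit the end. □

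Put $L=L(3A)$ and $R=(2L+3)A$. Discard finitely many of the $o_n$ and renumber, shifting the parameter of $\gamma$ accordingly, so that every $B(o_n,R+1)$ lies in the interior of $\widetilde E$. Put

$$B_n=B(o_n,A),\qquad \widetilde U=\bigcup_{n,g}gB_n,\qquad U=\widetilde U/G.$$

Parts 1, 3 and 4 of the lemma persist, and by part 2 the open set $U$ contains all of $E$ outside a compact set. Fix a smooth function $\kappa$ on $M$ which is supported in $U$ and equals one on $E$ outside a compact set.

By Lemma 1.3, the balls $B(go_n,R+1)$ overlap with bounded multiplicity. Hence for any form $\omega$ on $E$,

$$\sum_n\|\omega\|^2_{L^2(B(o_n,R+1))}\le C\,\|\omega\|^2_{L^2(E)}.\tag{2.1}$$

Take a radial bump function which equals one up to radius $A$ and vanishes beyond radius $2A$. Center a copy at each $go_m$ and divide by the sum. This gives a smooth partition of unity $\{\chi_{m,g}\}$ on $\widetilde U$ with

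$$\chi_{m,hg}(hx)=\chi_{m,g}(x),\qquad\sum_{m,g}|d\chi_{m,g}|\le C.\tag{2.2}$$

On $B_n$, only the terms with $d(o_n,go_m)\le3A$ contribute.

Let $\ell^2$ be the space of sequences $f=(f_n)_{n\ge0}$ in $H$ with $\|f\|^2=\sum_n\|f_n\|_n^2<\infty$. Put $(Df)_n=f_{n+1}-f_n$. The finite-dimensional space $V=\mathrm{Ker}(\partial_t)$ consists of those $v\in H$ with $\sum_n\|v\|_n^2<\infty$.

**Lemma 2.** *The operator $\partial_t:\Gamma\to\Gamma'$ has closed image if and only if there is a $C$ such that*

$$\|f\|\le C\big(\|f_0\|_0+\|Df\|\big)\quad\text{for all }f\in\ell^2.\tag{2.3}$$

*Proof.* Give $\Gamma$ the graph norm. Having closed image and finite-dimensional kernel is preserved by finite-rank perturbations. So $\partial_t$ has closed image exactly when the injective operator $h\mapsto(h(0),\partial_th)$ does, that is, when

$$\|h\|\le C\big(\|h(0)\|_0+\|\partial_th\|\big)\quad\text{for all }h\in\Gamma.\tag{2.4}$$

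The norms $\|\cdot\|_t$ are uniformly comparable on unit intervals. Thus if $h$ is locally absolutely continuous and $f_n=h(n)$ then

$$\|Df\|\le C\|\partial_th\|,\qquad\|h\|\le C(\|f\|+\|\partial_th\|),\qquad\|f\|\le C(\|h\|+\|\partial_th\|).$$

If $h$ is the piecewise linear interpolation of $f$ then also $\|\partial_th\|\le C\|Df\|$. Hence (2.3) and (2.4) are equivalent. □

Dropping finitely many initial terms does not affect the validity of (2.3), so the renumbering above was harmless.

## 3. Periods

Let $\alpha$ be a smooth 1-form on $E$. Write $I(x,y)$ for its integral along the geodesic segment from $x$ to $y$. Define its *period sequence* $f=(f_n)$ in $H$, and numbers $\epsilon_n$, by

$$f_n(a)=I(o_n,ao_n)\quad(a\in\Sigma_n),\qquad\epsilon_n=\sup_{B(o_n,R)}|d\alpha|.\tag{3.1}$$

If $\alpha$ is closed then every $f_n$ is its cohomology class.

**Lemma 3.** *There is a smooth function $u$ on $U$, depending linearly on $\alpha$, such that for all $n$,*

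$$\|f_{n+1}-f_n\|_n\le C\epsilon_n,\tag{3.2}$$

$$\sup_{B_n}|\alpha-du|\le C\big(\|f_n\|_n+\epsilon_n\big).\tag{3.3}$$

*The map $\alpha\mapsto u$ is continuous for locally uniform convergence.*

*Proof.* The area of a hyperbolic triangle is at most $\pi$, and at most the length of any side. By Stokes' theorem, for $x,y,z\in B(o_n,R)$,

$$|I(x,y)+I(y,z)-I(x,z)|\le\epsilon_n\min\{\pi,d(y,z)\}.\tag{3.4}$$

Put $c_n=\sum_{i<n}I(o_i,o_{i+1})$. We claim that

$$I(o_n,go_m)=f_n(g)+c_m-c_n+O(\epsilon_n)\quad\text{if }d(o_n,go_m)\le3A.\tag{3.5}$$

Write $g=b_1\cdots b_l$ with $l\le L$ and $b_i\in\Sigma_n^{\pm1}$. Consider the broken geodesic through

$$o_n,\ b_1o_n,\ b_1b_2o_n,\ \dots,\ go_n,\ go_{n\pm1},\ \dots,\ go_m.$$

As $\alpha$ is $G$-invariant, its integral along this path is exactly $f_n(g)+c_m-c_n$. The path has at most $2L$ segments, each of length at most $A$. At most $2L$ applications of (3.4) give (3.5).

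For $a\in\Sigma_{n+1}$, equation (3.4) gives

$$I(o_n,ao_{n+1})=c_{n+1}-c_n+f_{n+1}(a)+O(\epsilon_n).$$

Comparing with (3.5), we get $f_{n+1}(a)-f_n(a)=O(\epsilon_n)$. By Lemma 1.4, this proves (3.2).

Now put

$$u_{m,g}(x)=c_m+I(go_m,x),\qquad u=\sum_{m,g}\chi_{m,g}\,u_{m,g}.$$

The function $u$ is $G$-invariant, and it depends linearly and continuously on $\alpha$. Let $x\in B_n$ and let $(m,g)$ contribute at $x$. Applying (3.4) to $go_m$, $x$ and a point tending to $x$, we find

$$|du_{m,g}-\alpha|(x)\le\epsilon_n.$$

Applying (3.4) to $o_n$, $go_m$ and $x$, and then using (3.5), we find

$$u_{m,g}(x)-u_{n,1}(x)=c_m-c_n-I(o_n,go_m)+O(\epsilon_n)=-f_n(g)+O(\epsilon_n).$$

Here $|f_n(g)|\le C\|f_n\|_n$ by Lemma 1.3 and 1.4. Since $\sum d\chi_{m,g}=0$,

$$du-\alpha=\sum\chi_{m,g}\,(du_{m,g}-\alpha)+\sum(u_{m,g}-u_{n,1})\,d\chi_{m,g},$$

and (3.3) follows from (2.2). □

Choose smooth closed forms on $E$ representing the classes $v\in H$ and depending linearly on $v$. Lemma 3 corrects them by exact forms to closed forms $\theta(v)$ on $U$, linear in $v$, such that

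$$\sup_{B_n}|\theta(v)|\le C\|v\|_n.\tag{3.6}$$

The next lemma says that no representative is much smaller.

**Lemma 4.** *Let $w$ be a locally $H^1$ function on $\widetilde U$ such that $w\circ g=w+v(g)$ for all $g\in G$, where $v\in H$. Then $\|v\|_n\le C\|dw\|_{L^2(B_n)}$.*

*Proof.* For $a\in\Sigma_n$, the number $v(a)$ is the difference of the averages of $w$ over $B(ao_n,1)$ and $B(o_n,1)$. Both balls lie in $B_n$. Apply the Poincaré inequality on $B_n$ and Lemma 1.4. □

Any closed locally square-integrable form on $E$, of class $v$, lifts to such a $dw$. So does $\theta(v)$.

## 4. The Spectral Gap

We first dispose of flares. The test forms below reflect the fact that zero lies in the 1-form spectrum of $\mathbb H^3$ [5].

**Lemma 5.** *If $M$ has a flare then (1.1) fails.*

*Proof.* The group $\pi_1(M)$ acts freely and properly discontinuously on the union of $\mathbb H^3$ and the domain of discontinuity. Hence the flare contains an isometric copy of $[r_0,\infty)\times\mathbb D$ with the metric $dr^2+e^{2r}(dx^2+dy^2)$, where $\mathbb D\subset\mathbb R^2$ is a small disk. Fix nonzero functions $\psi\in C_0^\infty(\mathbb D)$ and $\phi\in C_0^\infty((1,2))$. For large $j$, put

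$$\alpha_j=*\,d\big(\phi(r/j)\,\psi\,dr\big)=\pm\,\phi(r/j)\,(\psi_x\,dy-\psi_y\,dx).$$

Then $\alpha_j\perp\mathrm{Ker}(d)$. In terms of Euclidean $L^2$-norms of $\phi$ and $\psi$,

$$\|\alpha_j\|^2=j\,\|\phi\|^2\|d\psi\|^2,\qquad\|d\alpha_j\|^2\le j^{-1}\|\phi'\|^2\|d\psi\|^2+je^{-2j}\|\phi\|^2\|\psi_{xx}+\psi_{yy}\|^2 .$$

Thus $\|d\alpha_j\|/\|\alpha_j\|\to0$. □

*Proof of Proposition 1, $1\Rightarrow2$.* Assume (1.1). By Lemma 5, all ends are tubular. Fix one of them. We verify (2.3).

Given $f\in\ell^2$, put $Q=\|f_0\|_0+\|Df\|$. For each fixed $n$, the norm $\|f_n\|_n$ is at most a constant times $Q$. Define a square-integrable form on $U$ by

$$\alpha_f=\sum_{m,g}\chi_{m,g}\,\theta(f_m).$$

On $B_n$ we have

$$\alpha_f-\theta(f_n)=\sum\chi_{m,g}\,\theta(f_m-f_n),\qquad d\alpha_f=\sum d\chi_{m,g}\wedge\theta(f_m-f_n),$$

and only terms with $|m-n|\le L$ occur. By (3.6), both forms are bounded on $B_n$ by $C\tau_n$, where

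$$\tau_n=\sum_{|i-n|\le L}\|(Df)_i\|_i,\qquad\sum_n\tau_n^2\le CQ^2.$$

As $d\kappa$ has compact support, the form $\kappa\alpha_f$ on $M$ satisfies $\|d(\kappa\alpha_f)\|\le CQ$. By (1.1), there is a $\beta\in\mathrm{Ker}(d)$ with $\|\kappa\alpha_f-\beta\|\le CQ$.

Let $v\in H$ be the class of $\beta$ on $E$. Fix $n_1$ such that $\kappa=1$ on $B_n$ for all $n\ge n_1$. For these $n$, Lemma 4 gives

$$\|f_n-v\|_n\le C\|\theta(f_n)-\beta\|_{L^2(B_n)}\le C\big(\tau_n+\|\kappa\alpha_f-\beta\|_{L^2(B_n)}\big).$$

Squaring, summing and using (2.1), we obtain

$$\sum_{n\ge n_1}\|f_n-v\|_n^2\le CQ^2.$$

In particular, $v\in V$ and $\|v\|_{n_1}\le CQ$. All norms on $V$ are equivalent, so $\sum_n\|v\|_n^2\le CQ^2$. Hence $\|f\|\le CQ$, which is (2.3). □

*Proof of Proposition 1, $2\Rightarrow1$.* Assume 2, and suppose that zero lies in the spectrum. For each $k\geq 1$, choose a unit vector $\alpha_k\in\mathrm{Ker}(d)^\perp$ in the spectral subspace of $\triangle$ for $[0,k^{-2}]$. It is smooth, and

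$$\|\triangle\alpha_k\|,\ \|d\alpha_k\|,\ \|\triangle d\alpha_k\|\le k^{-1}.$$

Any weak limit point of the $\alpha_k$ is an $L^2$-harmonic form orthogonal to $\mathrm{Ker}(d)$, and so is zero. By elliptic regularity the $\alpha_k$ are bounded in $H^2_{loc}$, which embeds compactly in $C^0_{loc}$ in dimension three. Therefore

$$\alpha_k\to0\quad\text{locally uniformly on }M.\tag{4.1}$$

Fix an end. The interior elliptic estimate in $\mathbb H^3$ bounds $\sup_{B(o_n,R)}|\omega|$ by the $L^2$-norms of $\omega$ and $\triangle\omega$ on $B(o_n,R+1)$, with a constant independent of $n$. By (2.1),

$$\sum_n\ \sup_{B(o_n,R)}|\omega|^2\le C\big(\|\omega\|^2+\|\triangle\omega\|^2\big).$$

Taking $\omega=\alpha_k$ shows that the period sequence $f^k$ of $\alpha_k$ lies in $\ell^2$. Taking $\omega=d\alpha_k$ shows that the numbers $\epsilon_n$ of $\alpha_k$ satisfy $\sum_n\epsilon_n^2\le Ck^{-2}$.

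Now $\|Df^k\|\to0$ by (3.2), and $f^k_0\to0$ by (4.1). So $\|f^k\|\to0$ by (2.3). By (3.3) and (4.1), the functions $u_k$ of Lemma 3 satisfy

$$\|\alpha_k-du_k\|_{L^2(U)}\to0,\qquad u_k\to0\ \text{ locally uniformly on }U.$$

Do this on every end. With sums taken over the ends,

$$\alpha_k-\sum d(\kappa u_k)=\Big(1-\sum\kappa\Big)\alpha_k+\sum\kappa\,(\alpha_k-du_k)-\sum u_k\,d\kappa .$$

Since $1-\sum\kappa$ and $d\kappa$ have compact support, the right-hand side tends to zero in $L^2$. Thus $\sum d(\kappa u_k)$ is a closed square-integrable form whose distance from $\alpha_k$ tends to zero. This is impossible, as $\alpha_k$ is a unit vector orthogonal to $\mathrm{Ker}(d)$. □

*Remark* : The hyperbolic metric was used only in arbitrarily small neighborhoods of the ends. The proofs in this section and the next therefore apply to any complete connected oriented Riemannian 3-manifold which, outside a compact set, is isometric to a finite union of ends of nice manifolds; compare [8, Corollary 3].

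## 5. Harmonic 1-Forms

*Proof of Proposition 2.* As $\mathrm H^1(M;\mathbb R)$ is finite-dimensional, it suffices to consider exact forms $dw\in\mathrm{Ker}(\triangle_1)$.

A flare is conformally compact, so it is biLipschitz to $([0,\infty)\times S,\ dt^2+e^{2t}\rho)$ for a fixed metric $\rho$. Writing $\|\cdot\|_S$ for the $L^2$-norm on $(S,\rho)$, we have

$$\int_0^\infty\big(e^{2t}\|\partial_tw\|_S^2+\|d_Sw\|_S^2\big)\,dt<\infty.$$

The first term shows that $w(t,\cdot)$ has a limit $w_\infty$ in $L^2(S)$. The second shows that $w_\infty$ is constant. Moreover,

$$e^t\|w(t,\cdot)-w_\infty\|_S\le\int_t^\infty e^{t-s}\,e^s\|\partial_sw\|_S\,ds.$$

By Young's inequality for convolutions, $w-w_\infty$ is square-integrable on the flare.

We claim that if $w_\infty=0$ on every flare then $dw=0$. We use the classical truncation argument. Put $w_k=\max(-k,\min(w,k))$. Put $\eta_j(x)=\lambda(d_M(x,x_0)/j)$, where $x_0\in M$ is fixed and $\lambda$ is a compactly supported bump function equal to one near zero. Then $|d\eta_j|\le C/j$.

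The tubular ends have linear volume growth, since the images of the $B_n$ have bounded volume and, by Minsky's theorem, lie at distance at least $n/C-C$ from $x_0$. As $w_k$ is bounded, and is square-integrable on the flares, $\|w_k\,d\eta_j\|\to0$ as $j\to\infty$. Since $dw$ is coclosed,

$$0=\lim_{j\to\infty}\langle dw,d(\eta_jw_k)\rangle=\int_{\{|w|<k\}}|dw|^2.$$

Letting $k\to\infty$ proves the claim. The constants $w_\infty$ depend linearly on $w$, so the dimension of the space of exact forms in $\mathrm{Ker}(\triangle_1)$ is at most the number of flares. □

*Proof of Proposition 3.* There are no flares, so by the preceding proof $\mathrm{Ker}(\triangle_1)$ injects into $\mathrm H^1(M;\mathbb R)=\mathrm H^1(K;\mathbb R)$. We show that its image is

$$W=\{\xi\in\mathrm H^1(K;\mathbb R):\xi|_{\partial K}\in L_2\}.$$

The image lies in $W$ by Lemma 4 and (2.1). Conversely, let $\alpha$ be a smooth closed form on $M$ representing $\xi\in W$. By (3.3), the cohomologous form $\alpha-\sum d(\kappa u)$ is square-integrable. It differs from its projection to $\mathrm{Ker}(\triangle_1)$ by an $L^2$-limit of exact forms. Such a limit is exact, as it pairs to zero with all compactly supported closed 2-forms. So $\xi$ lies in the image.

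Restriction to $\partial K$ maps $W$ onto $L_1\cap L_2$. Its kernel is the kernel of $\mathrm H^1(K;\mathbb R)\to\mathrm H^1(\partial K;\mathbb R)$, which is the image of $\mathrm H^1(K,\partial K;\mathbb R)$. This gives the exact sequence.

It remains to show that $V\subset H$ is Lagrangian when $\partial_t$ has closed image. The Hodge star makes each norm $\|\cdot\|_t$ self-dual with respect to the intersection form $v\cdot v'$. For $v,v'\in V$, the constant $|v\cdot v'|$ is bounded by the integrable function $\|v\|_t\|v'\|_t$, and so vanishes. Thus $V$ is isotropic.

Conversely, suppose that $v\in H$ pairs to zero with $V$. The bounded functional $h\mapsto v\cdot h(0)$ on $\Gamma$ vanishes on $\mathrm{Ker}(\partial_t)$. As $\mathrm{Im}(\partial_t)$ is closed, it factors through a bounded functional on $\mathrm{Im}(\partial_t)$. By the Riesz theorem and self-duality, there is a $q\in\Gamma'$ with

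$$v\cdot h(0)=\int_0^\infty q(t)\cdot\partial_th(t)\,dt\quad\text{for all }h\in\Gamma.$$

Testing on compactly supported $h$ shows that $q$ is the constant $-v$. Hence $v\in V$. □
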